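\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A short proof that high-girth near-Ramanujan graphs\\ can have lossy vertex expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McKenzie and Mohanty \cite{MM} showed that a $d$-regular near-Ramanujan graph of logarithmic girth can contain a small set with vertex expansion only $\frac{d+1}{2}$. We give a short proof of their theorem, which also sharpens it in two ways:
\begin{enumerate}
\item The set has vertex expansion exactly $\frac d2$, matching Kahale's lower bound.
\item The nontrivial eigenvalues exceed $2\sqrt{d-1}$ in magnitude by $O(1/\log^2 n)$, rather than $O(1/\log n)$.
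\end{enumerate}
The spectral analysis uses only the AM--GM inequality and the formula for $\cos(a-b)$. The one result we do not prove is the existence of high-girth Ramanujan graphs.
\end{abstract}

\section{Introduction}
This paper is about how much the eigenvalues and the girth of a $d$-regular graph $G$ can say about its vertex expansion. The \emph{vertex expansion} of a nonempty set $U$ of vertices is
\[
|\Gamma(U)|/|U|,
\]
where $\Gamma(U)$ is the set of vertices with a neighbor in $U$. The \emph{spectral expansion} of an $n$-vertex graph is $\lambda(G)=\max\{\lambda_2(G),-\lambda_n(G)\}$, where $\lambda_1(G)\ge\dots\ge\lambda_n(G)$ are the adjacency eigenvalues. We call $G$ \emph{Ramanujan} if $\lambda(G)\le 2\sqrt{d-1}$, and \emph{near-Ramanujan} if this holds up to $o(1)$.

In a random $d$-regular graph, small sets have vertex expansion close to $d$. Kahale \cite{Kah} proved that in a near-Ramanujan graph, sets of size $o(n)$ have vertex expansion at least $\frac d2-o(1)$. He also showed that this is tight, by planting a copy of $K_{2,d}$ in a Ramanujan graph. His example is built out of $4$-cycles, which leaves a question:
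\begin{quote}
\emph{Does logarithmic girth force a near-Ramanujan graph to expand much better than $d/2$?}
\end{quote}
McKenzie and Mohanty showed that it does not.

\begin{theorem}[{\cite[Theorem 1.1]{MM}}]\label{thm:MM}
Let $d-1$ be prime. For infinitely many $n$, some $d$-regular graph on $n$ vertices has girth at least $(\frac23-o(1))\log_{d-1}n$, has spectral expansion at most $2\sqrt{d-1}+O(1/\log_{d-1}n)$, and contains a nonempty set $U$ with $|U|\le n^{1/3}$ and $|\Gamma(U)|\le\frac{d+1}{2}|U|$.
\end{theorem}

We prove the following statement, which contains Theorem~\ref{thm:MM}. Throughout, $d$ is fixed and implied constants may depend on it.

\begin{theorem}\label{thm:main}
Let $d-1$ be a prime power. For infinitely many $n$, some $d$-regular graph $G'$ on $n$ vertices has girth at least $\frac23\log_{d-1}n-O(1)$, satisfies
\[
\lambda(G')\le 2\sqrt{d-1}+O(1/\log^2 n),
\]
and contains a set $U$ with $\Omega(n^{1/3})\le|U|\le n^{1/3}$ and $|\Gamma(U)|=\frac d2|U|$.
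\end{theorem}

\subsection{Technical overview}
Like Kahale and McKenzie--Mohanty, we plant a poorly expanding gadget in a Ramanujan graph $G$. Our gadget is a $d$-regular graph of high girth with every edge subdivided once. What is new is the way we bound the eigenvalues of the resulting graph $G'$.

The proof in \cite{MM} has two stages. The first bounds the spectral radius of the gadget with infinite trees attached, using the nonbacktracking operator, an Ihara--Bass formula for infinite graphs, and a trace method with an encoding of walks. The second uses Kahale's dispersion lemma to show that an outlying eigenvector has little mass where the gadget meets $G$.

We need neither stage. Given any vector $f$, we set $g=f\cos\theta$ and $h=f\sin\theta$, where the angle $\theta$ grows linearly from $0$ on the gadget to $\pi/2$ at distance $r\approx\frac13\log_{d-1}n$ from it. The quadratic form of $f$ is the sum of those of $g$ and $h$, up to $O(1/r^2)$. The vector $h$ vanishes on the gadget, so the Ramanujan property of $G$ applies to it. The vector $g$ lives near the gadget, where an explicit positive function solves $As=2\sqrt{d-1}\,s$, and AM--GM with weights from $s$ applies to it.

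\subsection{Related work}
\paragraph{Planting gadgets.} Kahale's method was developed further by Alon, Ganguly and Srivastava \cite{AGS}, in \cite{MM}, and by Alon and Wei \cite{AW}. We attach the gadget to the neighbors of deleted, well-separated vertices, which is the patching operation of \cite{AW} (see also \cite{DM}). These works control the perturbation through the mass of an eigenvector on successive layers. The error this gives in \cite{MM,AW} is of order $1/r$ for $r$ layers.

\paragraph{Lossy sets in Ramanujan graphs.} Kamber and Kaufman \cite{KK} used arithmetic subgroups to find sets of vertex expansion $d/2$ inside bipartite Morgenstern graphs. Those graphs have no eigenvalue error at all. The sets have size of order $\sqrt n$, so they do not give Theorem~\ref{thm:MM}. The subdivided $d$-regular graph that we plant is the configuration they found; the gadget of \cite{MM} subdivides a $(d-1)$-regular graph. In the other direction, a second and independent result of \cite{MM} says that sets below a certain power of $n$ in a Ramanujan graph of logarithmic girth expand almost losslessly. We do not revisit it.

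\paragraph{Localization.} Both of our analytic tools are classical. Lemma~\ref{lem:schur} is the Schur test. Lemma~\ref{lem:ims} is a discrete form of the IMS localization formula for Schr\"odinger operators \cite[Section 3.1]{CFKS}. Functions like our $s$ appear in \cite{Kah,MM} as the input to the dispersion lemma.

\section{Preliminaries}
Graphs are finite and simple. We fix $d\ge3$ and write $q=d-1$.

\subsection{Elementary graph theory}
In a $d$-regular graph, the number of vertices within distance $t$ of a given vertex is at most
\begin{equation}\label{eq:ball}
1+d\,\frac{q^t-1}{d-2}<\frac{d\,q^t}{d-2}.
\end{equation}
The graph we plant into is supplied by Morgenstern's extension of the construction of Lubotzky, Phillips and Sarnak \cite{LPS}.

\begin{theorem}[{\cite[Theorems 4.13 and 5.13]{Mor}}]\label{thm:host}
If $q$ is a prime power, then for infinitely many $N$ there is a non-bipartite $(q+1)$-regular graph $G$ on $N$ vertices with $\lambda(G)\le2\sqrt q$ and girth at least $\frac23\log_qN$.
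\end{theorem}

The gadget comes from a theorem of Erd\H{o}s and Sachs \cite{ES}. We include their switching argument.

\begin{lemma}\label{lem:ES}
For every integer $r\ge3$ there is a $d$-regular graph on $2q^r$ vertices with girth at least $r$.
\end{lemma}
\begin{proof}
Among graphs on $2q^r$ vertices with maximum degree at most $d$ and no cycle shorter than $r$, let $H$ have the most edges. Suppose $H$ is not $d$-regular. Since $\sum_v(d-\deg v)$ is even, there are vertices $x,y$ of degree less than $d$, which are distinct or else have degree at most $d-2$. Each has at most $1+q+\dots+q^{r-1}<q^r$ vertices within distance $r-1$, so some $z$ is at distance at least $r$ from both. This $z$ has a neighbor $w$, or else we could add the edge $xz$. In $H-zw$, each of $z,w$ is at distance at least $r-1$ from $x$, from $y$, and from the other. So replacing $zw$ by $xz$ and $yw$ creates no multiple edge and no cycle shorter than $r$. It keeps all degrees at most $d$ and gains an edge, a contradiction.
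\end{proof}

\subsection{Quadratic forms}
Let $A$ be the adjacency matrix of a $d$-regular graph $G$ on $N$ vertices. Vectors are real functions on the vertices, and $\ip{f}{Af}=\sum_{x\sim y}f(x)f(y)$, where the sum is over ordered pairs of adjacent vertices. Recall that $\lambda(G)$ is the maximum of $|\ip{f}{Af}|$ over unit vectors $f$ with $\sum_xf(x)=0$. Splitting off the constant part of a vector gives the following.

\begin{fact}\label{fact:mean}
Every vector $h$ satisfies $|\ip{h}{Ah}|\le\lambda(G)\|h\|^2+\frac dN\bigl(\sum_xh(x)\bigr)^2$.
\end{fact}

\begin{lemma}[Schur test]\label{lem:schur}
Let $s$ be a positive vector with $As=\mu s$ on a set $B$ of vertices. Then every $g$ supported on $B$ satisfies $|\ip{g}{Ag}|\le\mu\|g\|^2$.
\end{lemma}
\begin{proof}
By AM--GM,
\[
\sum_{x\sim y}|g(x)g(y)|\le\frac12\sum_{x\sim y}\left(g(x)^2\frac{s(y)}{s(x)}+g(y)^2\frac{s(x)}{s(y)}\right)=\sum_xg(x)^2\frac{(As)(x)}{s(x)}=\mu\|g\|^2.\qedhere
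\]
\end{proof}

\begin{lemma}[Localization]\label{lem:ims}
Suppose $|\theta(x)-\theta(y)|\le\delta$ whenever $x\sim y$. Let $f$ be a unit vector, and define $g=f\cos\theta$ and $h=f\sin\theta$ pointwise. Then $\|g\|^2+\|h\|^2=1$ and
\[
\bigl|\ip{f}{Af}-\ip{g}{Ag}-\ip{h}{Ah}\bigr|\le d\delta^2/2.
\]
\end{lemma}
\begin{proof}
The first claim is $\cos^2+\sin^2=1$. By the formula for the cosine of a difference,
\[
\ip{f}{Af}-\ip{g}{Ag}-\ip{h}{Ah}=\sum_{x\sim y}\bigl(1-\cos(\theta(x)-\theta(y))\bigr)f(x)f(y).
\]
Each coefficient lies in $[0,\delta^2/2]$, and $\sum_{x\sim y}|f(x)f(y)|\le d$.
\end{proof}

\section{Finite trees hanging from a subdivided graph}\label{sec:construction}
In this section $r\ge3$ is an integer, and $G$ is any $d$-regular graph with $N\ge8q^{3r}$ vertices and girth at least $2r$. We build $G'$ and analyze it near the gadget.

\paragraph{The gadget.} Take the graph of Lemma~\ref{lem:ES}, call its vertex set $U$, and subdivide each edge once. Let $W$ be the set of new vertices. Then $|U|=2q^r$ and $|W|=dq^r$, and the subdivided graph has girth at least $2r$.

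\paragraph{Planting it.} Greedily choose a set $Z$ of $(d-2)q^r$ vertices of $G$ at pairwise distance at least $2r$. This is possible because, by \eqref{eq:ball}, the balls of radius $2r-1$ around that many vertices cover fewer than $dq^{3r-1}<N$ vertices. Call the neighbors of $Z$ \emph{ports}. Each port lies outside $Z$ and has exactly one neighbor in $Z$, so there are $d|Z|=(d-2)|W|$ ports.

To form $G'$, delete $Z$, add the gadget, and join each vertex of $W$ to $d-2$ ports, using every port once. Then $G'$ is $d$-regular on $N+4q^r$ vertices, and
\begin{equation}\label{eq:lossy}
|\Gamma(U)|=|W|=\tfrac d2|U|.
\end{equation}

\begin{lemma}\label{lem:girth}
The girth of $G'$ is at least $2r$.
\end{lemma}
\begin{proof}
Cycles inside the gadget or inside $G-Z$ have length at least $2r$. Any other cycle contains a segment $w,a,\dots,b,w'$, where $w,w'\in W$ may coincide and $a,\dots,b$ is a path in $G-Z$ between distinct ports. Replace $w$ and $w'$ by the neighbors of $a$ and $b$ in $Z$. The result is a cycle of $G$, or a path in $G$ between distinct vertices of $Z$. Either way its length is at least $2r$.
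\end{proof}

Define the \emph{level} of a vertex by
\[
\ell(x)=\begin{cases}0&\text{if }x\in U\cup W,\\ \min\{\dist_G(x,Z),\,r\}&\text{if }x\in V(G).\end{cases}
\]
The ports are the vertices of level $1$, so levels differ by at most $1$ along each edge of $G'$. Let $B$ be the set of vertices of $G'$ with level less than $r$. By \eqref{eq:ball}, and since $d\le\frac32q$ and $q^r\ge8$,
\begin{equation}\label{eq:B}
|B|\le|Z|\,\frac{d\,q^{r-1}}{d-2}+4q^r=dq^{2r-1}+4q^r\le2q^{2r}.
\end{equation}

\begin{lemma}\label{lem:near}
Let $A'$ be the adjacency matrix of $G'$. Every $g$ supported on $B$ satisfies $|\ip{g}{A'g}|\le2\sqrt q\,\|g\|^2$.
\end{lemma}
\begin{proof}
We claim that a vertex $x$ of level $i$, where $1\le i<r$, has one neighbor of level $i-1$ and $q$ neighbors of level $i+1$. It suffices to check this in $G$, because passing to $G'$ only exchanges the level-$0$ neighbor of each port for another. Certainly $x$ has a neighbor of level $i-1$. A second neighbor of level at most $i$ would give two different paths from $x$ to $Z$, of total length at most $2i+1<2r$. This contradicts the spacing of $Z$ if the paths end at different vertices, and the girth of $G$ otherwise.

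Now put $s(x)=\frac{d}{2\sqrt q}$ for $x\in U$, and $s(x)=q^{-\ell(x)/2}$ for all other $x$. Then
\[
(A's)(x)=\begin{cases}
d&\text{if }x\in U,\\[2pt]
2\cdot\frac{d}{2\sqrt q}+\frac{d-2}{\sqrt q}=2\sqrt q&\text{if }x\in W,\\[2pt]
q^{-(i-1)/2}+q\cdot q^{-(i+1)/2}=2\sqrt q\cdot q^{-i/2}&\text{if }1\le\ell(x)=i<r.
\end{cases}
\]
In each case this equals $2\sqrt q\,s(x)$, so Lemma~\ref{lem:schur} applies.
\end{proof}

\section{Near-Ramanujan graphs with lossy vertex expansion}
We now show that planting the gadget has almost no spectral cost.

\begin{theorem}\label{thm:plant}
Let $G$, $r$ and $G'$ be as in Section~\ref{sec:construction}. Then
\[
\lambda(G')\le\max\{\lambda(G),2\sqrt q\}+\frac{2d}{r^2}.
\]
\end{theorem}
\begin{proof}
Let $f$ be a unit vector on $G'$ with $\sum_xf(x)=0$. Set
\[
\theta=\frac{\pi\ell}{2r},\qquad g=f\cos\theta,\qquad h=f\sin\theta.
\]
The vector $g$ vanishes on level $r$, so it is supported on $B$ and Lemma~\ref{lem:near} applies to it.

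The vector $h$ vanishes on level $0$, so it is supported on $V(G)\setminus Z$, where $G$ and $G'$ induce the same graph. Extending $h$ by zero on $Z$, we therefore have $\ip{h}{A'h}=\ip{h}{Ah}$, where $A$ is the adjacency matrix of $G$. Moreover $h=f$ outside $B$, and $|h-f|\le|f|$ on $B$. By Cauchy--Schwarz and \eqref{eq:B},
\[
\Bigl(\sum_xh(x)\Bigr)^2=\Bigl(\sum_{x\in B}\bigl(h(x)-f(x)\bigr)\Bigr)^2\le|B|\le2q^{2r}.
\]
Since $N\ge8q^{3r}$, Fact~\ref{fact:mean} gives $|\ip{h}{A'h}|\le\lambda(G)\|h\|^2+\frac{d}{4q^r}$.

Finally, Lemma~\ref{lem:ims} with $\delta=\frac{\pi}{2r}$ yields
\[
|\ip{f}{A'f}|\le2\sqrt q\,\|g\|^2+\lambda(G)\|h\|^2+\frac{d}{4q^r}+\frac{\pi^2d}{8r^2}\le\max\{\lambda(G),2\sqrt q\}+\frac{2d}{r^2},
\]
where we used $\|g\|^2+\|h\|^2=1$, $r^2\le2q^r$, and $\frac12+\frac{\pi^2}{8}<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $G$ from Theorem~\ref{thm:host} with $N\ge8q^9$, and let $r$ be the largest integer with $8q^{3r}\le N$. Then $r\ge3$, and the girth of $G$ is at least $\frac23\log_qN\ge2r$, so the construction of Section~\ref{sec:construction} applies. The graph $G'$ has $n=N+4q^r$ vertices, and hence $r=\frac13\log_qn-O(1)$.

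By Lemma~\ref{lem:girth}, the girth of $G'$ is at least $2r=\frac23\log_qn-O(1)$. The set $U$ has size $2q^r$, which is $\Omega(n^{1/3})$ and at most $N^{1/3}\le n^{1/3}$, and its vertex expansion is $d/2$ by \eqref{eq:lossy}. By Theorem~\ref{thm:plant}, $\lambda(G')\le2\sqrt q+2d/r^2=2\sqrt{d-1}+O(1/\log^2n)$.
\end{proof}

\end{document}
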